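\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Gromov width of toric manifolds]{The Gromov width of toric manifolds from Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed symplectic toric manifold of dimension $2n$, and let $\ell$ be the smallest oscillation of the moment map of a circle subgroup. We prove that the Gromov width of $M$ lies between $\frac{n+1}{2n}\ell$ and $\ell$. Thus $\ell$ determines the width up to a factor of two, and no smaller factor works in all dimensions. The width equals $\ell$ if every other circle has oscillation at least $2\ell$. It always equals $\ell$ after multiplying $M$ by sufficiently many spheres of area $2\ell$.
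\end{abstract}
\maketitle

\section{Introduction}
Gromov's nonsqueezing theorem~\cite{Gr} shows that volume is not the only obstruction to embedding a ball in a symplectic manifold. Write $B^{2n}(R)=\{z\in\C^n \mid \pi\abs{z}^2<R\}$. The size of the balls that fit in $(M^{2n},\omega)$ is recorded by the \textbf{Gromov width}
\[
w_G(M):=\sup\{R \mid B^{2n}(R)\text{ embeds symplectically in }M\}.
\]
Hwang and Suh~\cite{HS} found a class of manifolds for which this number can be read from the moment map $H$ of a circle action. If $M$ is closed and Fano, and the action is semifree with an isolated maximum, then $w_G(M)$ is the distance between the two largest critical values of $H$. Their upper bound comes from a Gromov--Witten invariant. Their lower bound is the equivariant ball of Karshon and Tolman~\cite{KT} centered at the maximum.

Toric manifolds are the natural place to ask what circle actions say without these assumptions. A toric manifold is determined by its moment polytope, but its Gromov width is unknown in general. Holomorphic spheres still give an upper bound, namely $H_{\max}-H_{\min}$ for every circle in the torus. The difficulty is to construct balls. The usual constructions \cite{Tr,KT,LMS} inscribe a multiple of a unimodular simplex, or a cross-polytope with axes along a lattice basis, in the polytope. In dimension $2n$ the resulting balls can be smaller than the upper bound by a factor of order $n$; see Example~\ref{ex:old}.

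In this paper we show that the circle actions determine the Gromov width of every toric manifold up to a factor of two, whatever the dimension, and that they determine it exactly after stabilization.

We need some notation for the statement. Let $M$ be a closed connected symplectic toric manifold of dimension $2n\geq4$. The \textbf{oscillation} of a circle subgroup of the torus is $H_{\max}-H_{\min}$, where $H$ is its moment map and the circle is $\R/\Z$. List the circle subgroups in order of increasing oscillation, and denote their oscillations by
\[
\ell_1\leq\ell_2\leq\ell_3\leq\cdots.
\]
The number $\ell_1$ is the lattice width of the moment polytope. Let $S^2(A)$ be the sphere of area $A$.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected symplectic toric manifold of dimension $2n\geq4$.
\begin{enumerate}[(a)]
\item We have
\[
\frac{n+1}{2n}\,\ell_1\leq w_G(M)\leq\ell_1.
\]
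\item If $\ell_2\geq2\ell_1$, then $w_G(M)=\ell_1$.
\item Let $A\geq2\ell_1$. Then
\[
w_G\bigl(M\times S^2(A)^k\bigr)=\ell_1
\]
whenever $\ell_{k+2}\geq2\ell_1$, and in particular for all $k\geq2^{2n-1}-2$. If $n=2$, this equality holds for all $k\geq1$.
\end{enumerate}
\end{thm}

No Fano or semifree condition is imposed. The constant $1/2$ implied by~(a) is the largest one valid in all dimensions, and the constant $2$ in~(b) is the smallest one valid in all dimensions. Part~(c) implies that the Gromov width of a product of toric manifolds can exceed that of one of its factors. We do not determine $w_G(M)$ itself for every $M$, and we do not know the best constant in~(a) for a fixed $n\geq3$.

The upper bound in~(a) is known. Lu~\cite{Lu} gave upper bounds for toric manifolds. Averkov, Hofscheier and Nill~\cite{AHN} conjectured that $w_G(M)\leq\ell_1$, which was proved by Chaidez and Wormleighton~\cite{CW} for $n=2$ and by Bonala and Cupit-Foutou~\cite{BC} in general. Our contribution is the lower bounds. A bound $w_G(M)\geq c_n\ell_1$ with $c_n\to0$ was obtained in~\cite{AHN}, and the estimates of Ambro and Ito~\cite{AI} for Seshadri constants give $c_n=1/n$. For $n=2$, Codenotti, Hall and Hofscheier~\cite{CHH} obtained the constant $1/2$ and Ito~\cite{It} obtained the sharp constant $3/4$, which (a) recovers. Exact values are known for special families, such as generalized Bott manifolds~\cite{HLS}.

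The closest earlier result is a recent theorem of OpenAI~\cite{O}: if $K\subset\R^n$ is an origin-symmetric convex body, then $\Int K\times\Int K^\circ$ has Gromov width $4$. This readily gives $w_G(M)=\ell_1$ when the moment polytope is centrally symmetric. Passing to a symmetric subset of a general polytope, however, again loses a factor of order $n$. To prove Theorem~\ref{thm:main} we remove the symmetry from the momentum factor. By the \textbf{vector} of a segment we mean the difference of its endpoints, in either order.

\begin{thm}\label{thm:main2}
Let $I_1,\dots,I_m\subset\R^n$ be segments with a common point, whose vectors $v_1,\dots,v_m$ are nonzero and span $\R^n$. For $R>0$ put
\[
K=\{x\in\R^n\mid \abs{\pair{v_i}{x}}<R/2\text{ for all }i\},\qquad Q=\conv(I_1\cup\dots\cup I_m).
\]
Then the Lagrangian product $K\times\Int Q$ has Gromov width at least $R$.
\end{thm}

The common point may divide each segment in any ratio. When it is the midpoint of every segment, this is the theorem of~\cite{O} for polytopes. The plan of the proof is adapted from that work: high powers of a planar conformal map define a K\"ahler form which contains a large ball and has explicit Darboux coordinates. The new ingredient is a family of planar domains, one for each ratio, whose upper and lower boundaries carry unequal harmonic measure. For part~(c) of Theorem~\ref{thm:main} we use a second idea. Each additional sphere lets us replace one segment by a broken path through the common point, and a broken path can always realize the full oscillation of a circle.

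Section~\ref{sec:background} collects the facts we need about toric manifolds and K\"ahler potentials. Both theorems are proved in Section~\ref{sec:proof}, without using the results of~\cite{O}. The examples in Section~\ref{sec:example} justify the sharpness claims.

\section{Toric manifolds and K\"ahler potentials}\label{sec:background}
We write points of $\C^n$ as $z=x+iy$ and put $\omega_0=\sum dx_j\wedge dy_j$. Lagrangian products in $\R^n\times\R^n$, and open subsets of $T^n\times\R^n$ with $T^n=\R^n/\Z^n$, carry the form $\sum dx_j\wedge dp_j$.

\subsection{Circle subgroups}
Let $M$ be toric with moment map $\mu$ and moment polytope $P=\mu(M)$. The polytopes which occur are the Delzant polytopes~\cite{De}. Action-angle coordinates identify $\mu^{-1}(\Int P)$ with $T^n\times\Int P$. Comparing volumes gives
\begin{equation}\label{eq:volume}
w_G(M)^n\leq n!\vol(P).
\end{equation}
The function
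\[
\ell(u):=\max_{p\in P}\pair{p}{u}-\min_{p\in P}\pair{p}{u}
\]
is a norm on $\R^n$. Circle subgroups of $T^n$ correspond to pairs $\pm u$ of primitive vectors in $\Z^n$. The circle generated by $u$ has moment map $\pair{\mu}{u}$ and oscillation $\ell(u)$. For every $o\in P$ and $u\in\R^n$ we clearly have
\begin{equation}\label{eq:half}
\max\{\abs{\pair{a-o}{u}}\mid a\text{ is a vertex of }P\}\geq\ell(u)/2.
\end{equation}

\begin{prop}[\cite{BC}]\label{prop:upper}
Every closed connected symplectic toric manifold satisfies $w_G(M)\leq\ell_1$.
\end{prop}

We recall the reason. For the toric complex structure, the gradient sphere of $\pair{\mu}{u}$ through a point of the open orbit is a rational curve of area $\ell(u)$. By the argument of Koll\'ar and Ruan, a rational curve of least area through a very general point yields a nonzero Gromov--Witten invariant with a point insertion. Gromov's argument then bounds $w_G(M)$ by the area of that curve.

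\subsection{Balls from zeros of high order}
We use the normalization $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\omega_0=dd^c(\pi\abs{z}^2)$. A logarithmic pole of a K\"ahler potential produces a symplectic ball. This principle goes back to McDuff and Polterovich~\cite{MP}, and we include a proof of the version we use.

\begin{lem}\label{lem:ball}
Let $U\subset\C^n$ be an open neighborhood of $0$ and let $f\colon U\to\C^m$ be holomorphic. Suppose that $f^{-1}(0)=\{0\}$, that $\abs{f(z)}=O(\abs{z}^N)$ at $0$ for some $N\geq1$, and that $\{\abs{f}\leq r\}$ is compact for each $r<1$. Then for every $\epsilon>0$ the K\"ahler form
\[
\omega=dd^c\bigl(\abs{f}^2/N\bigr)+\epsilon\omega_0
\]
satisfies $w_G(U,\omega)\geq1$.
\end{lem}

\begin{proof}
Fix $0<a<b<1$. Choose a smooth convex increasing function $\chi\colon\R\to\R$ such that $\chi'=b$ near $-\infty$ and $\chi(t)=e^t$ for $t\geq t_0$, where $t_0<0$. Then $\psi=\chi(\log\abs{f}^2)/N$ is smooth and plurisubharmonic on $U\setminus\{0\}$. It equals $\abs{f}^2/N$ outside a compact subset of $U$, and
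\[
\psi\leq b\log\abs{z}^2+O(1)\quad\text{near }0.
\]
Take a closed ball $\{\abs{z}\leq r_1\}\subset U$. Choose $C$ so large that, for all $\delta\in(0,1]$, the function
\[
\rho_\delta=a\log(\abs{z}^2+\delta)-C
\]
is less than $\psi-1$ near the sphere $\abs{z}=r_1$. Since $a<b$, there is $r_0\in(0,r_1)$, independent of $\delta$, such that $\rho_\delta>\psi+1$ for $0<\abs{z}\leq r_0$.

Let $\tilde\psi$ be a regularized maximum of $\psi$ and $\rho_\delta$ on $\{\abs{z}\leq r_1\}$, chosen to agree with the ordinary maximum where the two functions differ by at least $1$; see \cite[Lemma~I.5.18]{Dm}. Extend it by $\psi$ to $U$. It is smooth and plurisubharmonic, and it equals $\rho_\delta$ for $\abs{z}\leq r_0$. The K\"ahler forms $\omega$ and $\tilde\omega=dd^c\tilde\psi+\epsilon\omega_0$ differ by $dd^c$ of a compactly supported function. Moser's argument, applied to the linear path between them, shows that they are symplectomorphic.

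On $\{\abs{z}<r_0\}$ we have $\tilde\omega=dd^c\,G(\abs{z}^2)$ with $G(s)=a\log(s+\delta)+\epsilon\pi s$. The map $z\mapsto(G'(\abs{z}^2)/\pi)^{1/2}z$ is a symplectomorphism from this set onto the standard ball of capacity
\[
r_0^2\,G'(r_0^2)\geq\frac{ar_0^2}{r_0^2+\delta}.
\]
Now let $\delta\to0$ and then $a\to1$.
\end{proof}

\section{Proof of theorems}\label{sec:proof}
We begin with the planar domains. Let $\D$ be the open unit disc.

\begin{lem}\label{lem:planar}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. There are a bounded domain $L\subset\{q+it\in\C\mid\abs{q}<1/2\}$ containing $0$ and a biholomorphism $g\colon L\to\D$ with $g(0)=0$, with the following properties.
\begin{enumerate}[(a)]
\item Each vertical line with $\abs{q}<1/2$ meets $L$ in an interval.
\item For every $\epsilon>0$ and all sufficiently large integers $N$, there is a smooth function $J\colon L\to\R$ such that
\begin{equation}\label{eq:primitive}
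\frac{\partial J}{\partial t}=\frac{N}{\pi}\abs{g}^{2N-2}\abs{g'}^2
\end{equation}
and
\begin{equation}\label{eq:bound}
-\beta\abs{g}^{2N}-\epsilon\leq J\leq\alpha\abs{g}^{2N}+\epsilon.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the domain.} Consider the strip
\[
\Sigma=\{\zeta=s+i\sigma\mid-\pi\alpha<\sigma<\pi\beta\}
\]
of width $\pi$, and the biholomorphism
\[
h\colon\Sigma\to\D,\qquad h(\zeta)=\frac{e^\zeta-1}{e^\zeta-e^{2\pi i\beta}}.
\]
It sends $0$ to $0$, and it extends to a homeomorphism from the closed strip, with its two ends added, onto the closed disc. We compute
\begin{equation}\label{eq:logder}
\frac{h'(\zeta)}{h(\zeta)}=\frac{-i\sin\pi\beta}{\cosh(\zeta-\pi i\beta)-\cos\pi\beta}.
\end{equation}
Put $c=2\pi^2\alpha\beta$ and define $F$ by
\begin{equation}\label{eq:F}
F(0)=0,\qquad F'(\zeta)=\frac{\zeta\,h'(\zeta)}{c\,h(\zeta)}.
\end{equation}
The function $F$ is holomorphic near the closed strip. Since $F'=O(\abs{s}e^{-\abs{s}})$ as $\abs{s}\to\infty$, it is bounded and has a limit at each end.

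By~\eqref{eq:logder}, the values of $c\re F'$ on the upper and lower edges are
\[
\frac{\pi\beta\sin\pi\beta}{\cosh s-\cos\pi\beta}\qquad\text{and}\qquad\frac{\pi\alpha\sin\pi\beta}{\cosh s+\cos\pi\beta}.
\]
Both are positive, and $F'$ tends to $0$ at the ends. The maximum principle gives $\re F'>0$ on $\Sigma$. As $\Sigma$ is convex, $F$ is injective. We set
\[
L=F(\Sigma),\qquad g=h\circ F^{-1},
\]
and we regard $q$ and $t$ as functions on $\Sigma$ by writing $F=q+it$.

\emph{Step 2: vertical lines.} Let $q_-<q_+$ be the limits of $q$ as $s\to-\infty$ and $s\to+\infty$. On an edge of the strip write $h=e^{i\theta}$. Then~\eqref{eq:F} gives $dq=-\sigma\,d\theta/c$, where $\sigma$ is constant. So $q$ is an affine function of $\theta$, running between $q_-$ and $q_+$, on each of the two boundary arcs of $\D$. Its mean over the circle is therefore $(q_-+q_+)/2$. This mean equals $q(0)=0$ because $q$ is harmonic.

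The bounded harmonic function $\sigma$ vanishes at $0$ and has boundary values $\pi\beta$ and $-\pi\alpha$. Hence the upper edge corresponds to an arc of length $2\pi\alpha$, and
\[
q_+-q_-=\pi\beta\cdot2\pi\alpha/c=1.
\]
Thus $q_\pm=\pm1/2$. Since $\partial q/\partial s=\re F'>0$, the map $(q,\sigma)$ is a diffeomorphism from $\Sigma$ onto $(-1/2,1/2)\times(-\pi\alpha,\pi\beta)$. Along a curve $q=\mathrm{const}$ we have
\begin{equation}\label{eq:vertical}
d\zeta=\frac{i\,dt}{F'},\qquad d\sigma=\frac{\re F'}{\abs{F'}^2}\,dt.
\end{equation}
These curves are connected, and $t$ increases with $\sigma$ along them. This proves~(a).

\emph{Step 3: the primitive away from the edges.} Define $J$ by integrating~\eqref{eq:primitive} along the curves $q=\mathrm{const}$, with $J=0$ where $\sigma=0$. In the coordinates $(q,\sigma)$, equation~\eqref{eq:vertical} gives
\begin{equation}\label{eq:density}
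\frac{\partial J}{\partial\sigma}=\frac{N\abs{h}^{2N-2}\abs{h'}^2}{\pi\re F'}.
\end{equation}
Fix $0<\delta<1$ and let $\Sigma_\delta=\{-(1-\delta)\pi\alpha\leq\sigma\leq(1-\delta)\pi\beta\}$. We claim that~\eqref{eq:density} tends to $0$ uniformly on $\Sigma_\delta$ as $N\to\infty$.

On compact sets this follows from $\abs{h}<1$. To treat the ends, put $\varphi=\pi\beta-\sigma$ and $\rho=-\log\abs{h}$. As $s\to\pm\infty$, formula~\eqref{eq:logder} gives
\[
h'/h=-2i\sin(\pi\beta)\,e^{-\abs{s}}\bigl(e^{\pm i\varphi}+O(e^{-\abs{s}})\bigr)
\]
uniformly in $\sigma$. The function $\rho$ vanishes at both ends and $\partial\rho/\partial s=-\re(h'/h)$. Consequently
\begin{align*}
\rho&=2\sin(\pi\beta)\,e^{-\abs{s}}\bigl(\sin\varphi+O(e^{-\abs{s}})\bigr),\\
c\re F'&=2\sin(\pi\beta)\,e^{-\abs{s}}\bigl(\abs{s}\sin\varphi+O(1)\bigr).
\end{align*}
On $\Sigma_\delta$ the function $\sin\varphi$ has a positive lower bound. So there are constants $C$ and $s_0$, independent of $N$, such that
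\[
0\leq\frac{\partial J}{\partial\sigma}=\frac1\pi\cdot N\rho\,e^{-2N\rho}\cdot\frac{\abs{h'/h}^2}{\rho\re F'}\leq\frac{C}{\abs{s}}
\]
on $\Sigma_\delta\cap\{\abs{s}\geq s_0\}$. The claim follows. In particular, $\abs{J}\leq\delta$ on $\Sigma_\delta$ for all large $N$.

\emph{Step 4: the primitive near the edges.} Along a curve $q=\mathrm{const}$, away from $\zeta=0$, equations~\eqref{eq:F} and~\eqref{eq:vertical} give $d\log h=ic\,dt/\zeta$ and $\abs{g'/g}=c/\abs{\zeta}$. Therefore
\[
d\abs{h}^{2N}=2N\abs{h}^{2N}\frac{c\,\sigma}{\abs{\zeta}^2}\,dt,\qquad dJ=\frac N\pi\abs{h}^{2N}\frac{c^2}{\abs{\zeta}^2}\,dt,
\]
and so
\begin{equation}\label{eq:identity}
\sigma\,dJ=\pi\alpha\beta\;d\abs{h}^{2N}.
\end{equation}
Integrate~\eqref{eq:identity} starting from the boundary of $\Sigma_\delta$. For large $N$ we obtain
\begin{align*}
0\leq J&\leq\delta+\frac{\alpha}{1-\delta}\abs{h}^{2N}&&\text{if }\sigma\geq(1-\delta)\pi\beta,\\
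0\leq-J&\leq\delta+\frac{\beta}{1-\delta}\abs{h}^{2N}&&\text{if }\sigma\leq-(1-\delta)\pi\alpha.
\end{align*}
Together with Step~3 this proves~\eqref{eq:bound}, once $\delta+\delta/(1-\delta)\leq\epsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main2}}]
After rescaling $x$ and translating $p$, we may assume that $R=1$ and that the common point is $0$. It suffices to prove $w_G(K\times V)\geq1$ for every open neighborhood $V$ of $Q$. Indeed, we can take $V$ to be the dilate of $\Int Q$ by a factor $\lambda>1$ about an interior point, and then $w_G(K\times V)=\lambda\,w_G(K\times\Int Q)$.

Fix $V$. Sliding each segment slightly along its own line does not change $K$ and keeps $Q$ inside $V$. So we may assume that
\[
I_i=[-\beta_i,\alpha_i]\,v_i,\qquad\alpha_i,\beta_i>0,\qquad\alpha_i+\beta_i=1.
\]
Let $L_i$ and $g_i$ be given by Lemma~\ref{lem:planar} for $(\alpha_i,\beta_i)$. Extend $\pair{v_i}{\cdot}$ complex linearly to $\C^n$, and set
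\[
\Omega=\{z\in\C^n\mid\pair{v_i}{z}\in L_i\text{ for all }i\}.
\]
This set is bounded because the $v_i$ span $\R^n$. Hence we can choose $\epsilon>0$ so that
\begin{equation}\label{eq:error}
Q+\epsilon y+\sum_i[-\epsilon,\epsilon]\,v_i\subset V\qquad\text{for all }x+iy\in\Omega.
\end{equation}
Choose $N$ large enough for Lemma~\ref{lem:planar}~(b) to apply to every $i$, and let $J_i$ be the resulting functions. Define
\[
f_i(z)=g_i(\pair{v_i}{z})^N,\qquad f=(f_1,\dots,f_m),\qquad U=\{z\in\Omega\mid\abs{f(z)}<1\}.
\]
The map $f$ vanishes only at $0$, where it is $O(\abs{z}^N)$. If $\abs{f(z)}\leq r<1$, then each $\pair{v_i}{z}$ lies in a fixed compact subset of $L_i$. Thus $\{\abs{f}\leq r\}$ is compact. By Lemma~\ref{lem:ball}, the form $\omega=dd^c(\abs{f}^2/N)+\epsilon\omega_0$ satisfies $w_G(U,\omega)\geq1$.

It remains to embed $(U,\omega)$ in $K\times V$. Put
\[
\Phi(z)=(x,p(z)),\qquad p(z)=\epsilon y+\sum_iJ_i(\pair{v_i}{z})\,v_i.
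\]
Equation~\eqref{eq:primitive} says that $dq\wedge dJ_i=dd^c(\abs{g_i}^{2N}/N)$ on $L_i$. Therefore
\[
\Phi^*\sum_jdx_j\wedge dp_j=\epsilon\omega_0+\sum_id\pair{v_i}{x}\wedge d\bigl(J_i(\pair{v_i}{z})\bigr)=\omega.
\]
Suppose that $z=x+iy$ and $z'=x+iy'$ lie in $U$. The points $\pair{v_i}{z}$ and $\pair{v_i}{z'}$ lie on the same vertical interval of $L_i$, along which $J_i$ is nondecreasing. Hence
\[
\pair{p(z)-p(z')}{y-y'}\geq\epsilon\abs{y-y'}^2.
\]
So $\Phi$ is injective, and it is a symplectic embedding.

Finally, $x\in K$ because $L_i\subset\{\abs{q}<1/2\}$. By~\eqref{eq:bound},
\[
J_i(\pair{v_i}{z})\,v_i\in\abs{f_i(z)}^2I_i+[-\epsilon,\epsilon]\,v_i.
\]
Since $\sum\abs{f_i}^2<1$ and $0\in Q$, we have $\sum\abs{f_i}^2I_i\subset Q$. Now~\eqref{eq:error} shows that $p(z)\in V$.
\end{proof}

All the lower bounds in Theorem~\ref{thm:main} come from the next proposition. Given segments with vectors $v_i$ and a number $R>0$, we say that $u\in\Z^n$ is \textbf{detected} if $\abs{\pair{v_i}{u}}\geq R$ for some $i$. A detected vector cannot be the difference of two points of $K$.

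\begin{prop}\label{prop:key}
Let $M$ be a closed connected toric manifold with moment polytope $P$. Let $I_1,\dots,I_m\subset P$ be segments with a common point, whose vectors are nonzero and span $\R^n$. Let $0<R\leq\ell_1$, $A\geq2R$ and $k\geq0$. Suppose that there are nonzero $u_1,\dots,u_k\in\Z^n$ such that every vector in $\Z^n\setminus\{0,\pm u_1,\dots,\pm u_k\}$ is detected. Then
\[
w_G\bigl(M\times S^2(A)^k\bigr)\geq R.
\]
\end{prop}

\begin{proof}
Let $Z$ be an open annulus of area $A$. It suffices to prove
\begin{equation}\label{eq:goal}
w_G(T^n\times V\times Z^k)\geq R
\end{equation}
for every open neighborhood $V$ of $P$. To see this, take $V$ to be a dilate of $\Int P$ by $\lambda>1$ and divide the symplectic form by $\lambda$. The result embeds in $M\times S^2(A)^k$.

Translate $P$ so that the common point is $0$. Choose a convex body $P'\subset V$ containing $P$ in its interior. The values of $\pair{\cdot}{u_j}$ on $P'$ form an interval of length at least $\ell_1\geq R$, with $0$ in its interior. So there are $\alpha_j,\beta_j>0$ with $\alpha_j+\beta_j=1$, and points $a_j,b_j\in P'$, such that
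\[
\pair{a_j}{u_j}=\alpha_jR,\qquad\pair{b_j}{u_j}=-\beta_jR.
\]
In $\R^n\times\R^k$ consider the segments $I_i\times\{0\}$ and $\{0\}\times[-\beta_j,\alpha_j]e_j$, and let $\hat Q$ be their convex hull. Put
\[
\hat K=\{(x,\xi)\in\R^n\times\R^k\mid\abs{\pair{v_i}{x}}<R/2,\ \abs{\xi_j}<R/2\text{ for all }i,j\}.
\]
By Theorem~\ref{thm:main2}, $w_G(\hat K\times\Int\hat Q)\geq R$. We will embed this product in $T^n\times V\times Z^k$.

Define a broken path passing through $b_j$, $0$ and $a_j$ by
\[
\gamma_j^0(t)=\begin{cases}(t/\alpha_j)\,a_j&t\geq0,\\-(t/\beta_j)\,b_j&t\leq0.\end{cases}
\]
It satisfies $\pair{\gamma_j^0(t)}{u_j}=Rt$. A point $(p,\eta)\in\hat Q$ can be written as $p=\lambda_0p_0$ and $\eta_j=\lambda_jt_j$, where $p_0\in P$, $t_j\in[-\beta_j,\alpha_j]$, and $\lambda_0,\dots,\lambda_k\geq0$ have sum $1$. Then
\[
p+\sum_j\gamma_j^0(\eta_j)=\lambda_0p_0+\sum_j\lambda_j\gamma_j^0(t_j)\in P'.
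\]
Let $\gamma_j$ be the convolution of $\gamma_j^0$ with an even mollifier. This operation preserves linear functions, so
\begin{equation}\label{eq:slope}
\pair{\gamma_j'(t)}{u_j}=R\quad\text{for all }t.
\end{equation}
If the mollifier has small enough support, then $p+\sum\gamma_j(\eta_j)\in V$ for all $(p,\eta)\in\hat Q$.

Now define $\Psi(x,\xi,p,\eta)=(x,\tilde\xi,\tilde p,\eta)$ on $\hat K\times\Int\hat Q$ by
\[
\tilde\xi_j=\xi_j-\pair{\gamma_j'(\eta_j)}{x},\qquad\tilde p=p+\sum_j\gamma_j(\eta_j).
\]
This map preserves the $1$-form $\pair{x}{dp}+\pair{\xi}{d\eta}$, so it is symplectic. Reduce $x$ modulo $\Z^n$ and each $\tilde\xi_j$ modulo $A\Z$. Since $(\R/A\Z)\times(-\beta_j,\alpha_j)$ is an annulus of area $A$, we obtain a symplectic immersion into $T^n\times V\times Z^k$.

Suppose that $(x,\xi,p,\eta)$ and $(x',\xi',p',\eta')$ have the same image. Then $\eta=\eta'$, $p=p'$, $u:=x-x'\in\Z^n$, and
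\begin{equation}\label{eq:overlap}
\xi_j-\xi_j'\in\pair{\gamma_j'(\eta_j)}{u}+A\Z\quad\text{for all }j.
\end{equation}
The vector $u$ is not detected, so either $u=0$ or $u=\pm u_j$ for some $j$. In the second case~\eqref{eq:slope} and~\eqref{eq:overlap} give $\xi_j-\xi_j'\in\pm R+A\Z$. Every element of this set has absolute value at least $R$, because $A\geq2R$. This contradicts $\abs{\xi_j-\xi_j'}<R$. Hence $u=0$, and~\eqref{eq:overlap} gives $\xi=\xi'$. The immersion is injective, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
All upper bounds follow from Proposition~\ref{prop:upper}, since $M\times S^2(A)^k$ is toric and has a circle subgroup of oscillation $\ell_1$. We prove the lower bounds.

(a) Let $o$ be the centroid of $P$. The Minkowski--Radon inequality \cite[\S34]{BF} states that $-\frac1n(P-o)\subset P-o$. So for every vertex $a$ of $P$, the segment from $o-\frac1n(a-o)$ to $a$ lies in $P$. It contains $o$, and its vector is $\frac{n+1}{n}(a-o)$. By~\eqref{eq:half}, these segments detect every nonzero lattice vector for $R=\frac{n+1}{2n}\ell_1$. Apply Proposition~\ref{prop:key} with $k=0$.

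(b) This is the case $k=0$ of the first assertion of~(c), which we prove next.

(c) Take $R=\ell_1$. For any $o\in P$, inequality~\eqref{eq:half} shows that the segments joining $o$ to the vertices of $P$ other than $o$ detect every $u$ with $\ell(u)\geq2\ell_1$. This includes all nonzero vectors which are not primitive. We call these the radial segments at $o$. Their vectors span $\R^n$.

Suppose that $\ell_{k+2}\geq2\ell_1$, and let $u_1,\dots,u_{k+1}$ be primitive generators of the first $k+1$ circles. Let $I$ be a segment joining a minimum point and a maximum point of $\pair{\cdot}{u_{k+1}}$ on $P$, and choose $o\in I$. The segment $I$ detects $\pm u_{k+1}$. The radial segments at $o$ detect all vectors other than $0,\pm u_1,\dots,\pm u_{k+1}$. So Proposition~\ref{prop:key} applies.

To bound $k$, suppose that $u,u'\in\Z^n$ are congruent modulo $4$ and satisfy $\ell(u),\ell(u')<2\ell_1$. Then $(u-u')/4$ is a lattice vector of norm less than $\ell_1$, so $u=u'$. Hence at most $4^n-1$ nonzero lattice vectors have norm less than $2\ell_1$. They generate at most $2^{2n-1}-1$ circles. Thus $\ell_{k+2}\geq2\ell_1$ as soon as $k+2\geq2^{2n-1}$.

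Finally let $n=2$. Choose a primitive $u_1$ with $\ell(u_1)=\ell_1$, and a segment $I_1\subset P$ whose vector satisfies $\pair{v_1}{u_1}=\ell_1$. Complete $u_1$ to a basis $u_1,u'$ of $\Z^2$. After adding a multiple of $u_1$ to $u'$, we may assume that
\[
s:=\pair{v_1}{u'}\in[0,\ell_1).
\]
Put $\ell'=\ell(u')\geq\ell_1$, and choose a segment $I_2\subset P$ with $\pair{v_2}{u'}=\ell'$. Then $t:=\pair{v_2}{u_1}$ satisfies $\abs{t}\leq\ell_1$. The segments $I_1$ and $I_2$ join the two pairs of opposite sides of a parallelogram circumscribed about $P$, so they have a common point $o$.

Let $u=au_1+bu'$ be a nonzero lattice vector. Changing its sign if necessary, assume $a\geq0$. If $\abs{b}>a$, then
\[
\abs{\pair{v_2}{u}}=\abs{at+b\ell'}\geq(\abs{b}-a)\ell_1\geq\ell_1.
\]
If $-a<b\leq a$, then
\[
\pair{v_1}{u}=a\ell_1+bs\geq a\ell_1-(a-1)\ell_1=\ell_1.
\]
If $b=-a$ and $a\geq2$, then $u$ is not primitive. So $I_1$, $I_2$ and the radial segments at $o$ detect every vector other than $0$ and $\pm(u_1-u')$. Proposition~\ref{prop:key} now applies for every $k\geq1$.
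\end{proof}

\begin{rem}
The construction uses only the convexity of $P$. For any convex body $P\subset\R^n$ of lattice width $\ell_1$, it gives $w_G(T^n\times\Int P)\geq\frac{n+1}{2n}\ell_1$. On the other hand, $T^n\times\Int P$ lies in a product of annuli, one of which has area $\ell_1$. It therefore embeds in $B^2(\ell_1)\times\R^{2n-2}$. Hence all normalized symplectic capacities of $T^n\times\Int P$, including the Hofer--Zehnder capacity, agree up to the factor $2n/(n+1)$.
\end{rem}

\section{Examples}\label{sec:example}
The examples below show that the constants in Theorem~\ref{thm:main} are sharp in the sense stated in the introduction, and compare the theorem with earlier constructions. We use the fact that every convex body is a Hausdorff limit of Delzant polytopes containing it. To see this, approximate it from outside by a rational polytope and refine the normal fan to a smooth projective fan. Then add a small multiple of a polytope which contains $0$ and has the refined fan as its normal fan.

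The first example concerns the constant in part~(a).

\begin{exmp}\label{ex:simplex}
Let $\Delta_n=\conv(e_1,\dots,e_n,-e_1-\dots-e_n)$. This is the conjectural extremal body in Makai's problem of minimizing volume at given lattice width. Its volume is $(n+1)/n!$. The values of a nonzero $u\in\Z^n$ on its vertices are integers with sum zero, not all zero. It follows that $\Delta_n$ has lattice width $2$. For toric manifolds whose polytopes tend to $\Delta_n$, inequality~\eqref{eq:volume} gives
\[
\limsup\frac{w_G(M)}{\ell_1}\leq\frac{(n+1)^{1/n}}{2}.
\]
So the best constant in dimension $2n$ lies between $(1+1/n)/2$ and $(n+1)^{1/n}/2$, and it tends to $1/2$.

For $n=2$ the constant $3/4$ is itself sharp, in agreement with~\cite{It}. The minimal smooth refinement of the normal fan of $\Delta_2$ has nine rays. The corresponding manifolds $M$ are six-point blow-ups of $\mathbb{CP}^2$, and $c_1\cdot[\omega]$ tends to the lattice perimeter of $\Delta_2$, which is $3$. Blow up a ball of capacity $R$ in $M$, and let $E$ be the new exceptional class. Then $c_1(M)-2E$ is also an exceptional class, so it has positive area~\cite{MP}. Thus $2R<c_1\cdot[\omega]$, and $w_G(M)$ tends to $3/2$.
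\end{exmp}

The factor $2$ in the hypothesis of part~(b) cannot be lowered.

\begin{exmp}
Fix $1<a<2$, and let $P=P'\times[0,a]$, where $P'\supset\Delta_{n-1}$ is a Delzant polytope close to $\Delta_{n-1}$. The last coordinate circle has oscillation $a$, and every other circle has oscillation at least $2$. So $\ell_1=a$ and $\ell_2/\ell_1\geq2/a$. The bound~\eqref{eq:volume} on $w_G(M)$ is close to $(an^2)^{1/n}$, which is less than $a$ for large $n$. Hence $w_G(M)<\ell_1$, although $2/a$ can be arbitrarily close to $2$.
\end{exmp}

For the manifolds whose width is computed in~\cite{HS}, the width of a product is the minimum of the widths of the factors. This fails for toric manifolds.

\begin{exmp}
Let $M$ be one of the four-manifolds in Example~\ref{ex:simplex}, with $w_G(M)$ close to $3/2$ and $\ell_1$ close to $2$. For $A\geq2\ell_1$, Theorem~\ref{thm:main}~(c) gives
\[
w_G\bigl(M\times S^2(A)\bigr)=\ell_1>w_G(M).
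\]
In particular, the condition $k\geq1$ for $n=2$ is optimal.
\end{exmp}

Finally, neither inscribed lattice shapes nor inscribed symmetric bodies give a bound independent of the dimension.

\begin{exmp}\label{ex:old}
By the Conway--Thompson theorem~\cite{MH}, there is a constant $c>0$ with the following property. For every $n$ there is an inner product on $\R^n$ for which $\Z^n$ is self-dual and every nonzero lattice vector has squared length at least $cn$. The unit ball of the dual inner product has lattice width at least $2\sqrt{cn}$. Any segment in this ball parallel to a lattice vector has lattice length at most $2/\sqrt{cn}$. For nearby Delzant polytopes, inscribed multiples of unimodular simplices, and cross-polytopes with axes along a lattice basis, therefore give balls of capacity only $O(\ell_1/n)$.

For symmetric bodies, take $P=\conv(0,e_1,\dots,e_n)$, so that $\ell_1=1$. The center of a centrally symmetric convex subset of $P$ has a barycentric coordinate at most $1/(n+1)$. Hence the subset has lattice width at most $2/(n+1)$.
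\end{exmp}

\end{document}
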